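\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DIS}{\textsc{Distance Identifying Set}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\IC}{\textsc{IC}}
\newcommand{\LD}{\textsc{LD}}
\newcommand{\MD}{\textsc{MD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{On the exact exponent of the \DIS{} meta-problem parameterized by the solution size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

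\begin{abstract}
The \DIS{} meta-problem of Barbero, Isenmann and Thiebaut covers $r$-identifying codes ($r$-\IC), $r$-locating dominating sets ($r$-\LD) and the metric dimension truncated at radius $r$ ($r$-\MD). For a solution of size $k$, they excluded $2^{O(k)}n^{O(1)}$ time unless $\mathsf{W[2]}=\mathsf{FPT}$, whereas exhaustive search solves the local problems in $2^{O(k^2)}n^{O(1)}$ time.

We close this gap, including the constant in the exponent. With $q_r=\lfloor (r+3)/2\rfloor$, we show that:
\begin{itemize}
\item every $r$-local problem can be solved in $q_r^{(1+\eps)k^2}n^{O(1)}$ time, by listing all its solutions;
\item this is unconditionally optimal for listing: the largest possible number of minimum solutions is $q_r^{(1+o(1))k^2}$ for $r$-\MD, and $2^{(1+o(1))k^2}$ for $r$-\IC{} and $r$-\LD;
\item deciding $r$-\MD{} in $q_r^{(1-\eps)k^2}n^{O(1)}$ time, or any local or $1$-layered problem in $2^{(1-\eps)k^2}n^{O(1)}$ time, would give an exponential speed-up for CNF satisfiability with clauses of unbounded width;
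\item on bipartite graphs, the optimal base in the same sense is $2^{1/4}$ for \LD, and $2$ for $r$-\IC{} and $r$-\LD{} when $r\ge2$.
\end{itemize}
None of these results assumes the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction and Related Work}

An identification problem asks for a few vertices of a graph whose observations tell all vertices apart. Fix an integer $r\ge1$. A set $S$ of vertices is \emph{$r$-dominating} if it meets the ball $N_r[v]$ of radius $r$ around every vertex $v$. Three refinements of this notion have been studied at length.
\begin{itemize}
\item $r$-\IC: an $r$-dominating set $S$ is an \emph{$r$-identifying code} if the sets $N_r[v]\cap S$ are pairwise distinct~\cite{KCL}.
\item $r$-\LD: it is an \emph{$r$-locating dominating set} if this holds for the vertices $v\notin S$~\cite{Slater87}.
\item $r$-\MD: it is an \emph{$r$-resolving set} if the vertices have pairwise distinct vectors of distances to $S$, all distances above $r$ being regarded as equal. Without truncation one obtains \textsc{Metric Dimension}~\cite{HM,Slater75}.
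\end{itemize}
The prefix is dropped for $1$-\IC{} and $1$-\LD. Barbero, Isenmann and Thiebaut~\cite{BIT} placed all these problems in one meta-problem, \DIS. They isolated two families, the \emph{local} and the \emph{$1$-layered} problems, which we recall in Section~\ref{sec:def}. Our subject is the running time of these problems as a function of the solution size $k$.

\subparagraph*{Known results.}
The main theorem of~\cite{BIT} on general graphs excludes $2^{O(k)}n^{O(1)}$ time unless $\mathsf{W[2]}=\mathsf{FPT}$. It applies to the $1$-layered problems and to the local problems that have a suitable gadget, even on bipartite graphs. (As we recall it, the journal version dispenses with the gadget, so we do not count the absence of this hypothesis below as new.) The same paper solves the $r$-local problems by exhaustive search in a kernel with about $(r+1)^k$ vertices, and asks whether $k^{O(k)}n^{O(1)}$ time is possible. The sharp bounds on the order of a graph of given dimension~\cite{Hernando,Frongillo} lower the cost of exhaustive search to $(\lfloor 2(r+1)/3\rfloor+1)^{(1+o(1))k^2}$. We know of no earlier algorithm with a smaller base.

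For \LD, Cappelle, Gomes and dos Santos~\cite{CGS} excluded $2^{o(k\log k)}n^{O(1)}$ time under the Exponential Time Hypothesis (ETH). Chakraborty, Foucaud, Majumdar and Tale~\cite{CFMT} then excluded $2^{o(k^2)}n^{O(1)}$ time under ETH. This is the closest earlier result. It concerns one problem and leaves the constant in the exponent open. \textsc{Metric Dimension}, which is $1$-layered but not local, is $\mathsf{W[2]}$-hard~\cite{HN}.

In October 2026, subexponential algorithms for satisfiability with clauses of bounded width were announced, refuting ETH and its strong version; see~\cite{OpenAI,SH26}. Nothing below depends on these algorithms. Because of them, we state our main lower bounds as unconditional reductions from formulas of unbounded width.

\subparagraph*{Our contributions.}
Let $q_r=\lfloor (r+3)/2\rfloor$. Figure~\ref{fig:table} summarizes our bounds. The base $q_r$ is smaller than that of exhaustive search for every $r\notin\{1,3\}$. It is also best possible, unconditionally for listing and conditionally for deciding. Thus every $r$-local problem has its optimal base between $2$ and $q_r$, and the classical problems attain both ends.

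\begin{figure}[ht]
\centering
\begin{tabular}{l||c|c|c}
 & exhaustive search & upper bound & lower bound\\ \hline
every $r$-local problem & $\lfloor 2(r+1)/3\rfloor+1$ & $q_r$ & $2$\\
$r$-\MD & $\lfloor 2(r+1)/3\rfloor+1$ & $q_r$ & $q_r$\\
$r$-\IC, $r$-\LD & $2$ & $2$ & $2$\\
$r$-\IC, $r$-\LD, bipartite, $r\ge2$ & $2$ & $2$ & $2$\\
\LD, bipartite & $2^{1/2}$ & $2^{1/4}$ & $2^{1/4}$\\
every $1$-layered problem & & & $2$\\
every $1$-layered problem, bipartite & & & $2^{1/4}$\\ \hline
\end{tabular}
\caption{Bases $c$ of running times $c^{(1\pm\eps)k^2}n^{O(1)}$. The last column assumes the wide-clause hypothesis of Section~\ref{sec:prelim}.}
\label{fig:table}
\end{figure}

The number $q_r$ comes from the enumeration of finite metric spaces by Mubayi and Terry~\cite{MT}. Our algorithm turns their count into a single probability distribution on the vertices under which every solution is reasonably likely. It uses three familiar tools: subadditivity of entropy, conditioning on a few random samples as in correlation rounding~\cite{RT}, and multiplicative weights~\cite{AHK}. Entropy was applied to random metric spaces in~\cite{KMPS}.

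From~\cite{BIT}, our reductions take the encoding of a set by a pair of vertices to be distinguished, and the binary labelling of vertices by logarithmically many gadgets. The splitting of variables into groups is that of P\u{a}tra\c{s}cu and Williams~\cite{PW}. The new point is that the vertices chosen to satisfy the formula also identify the exponentially many vertices that were not chosen, whichever choice is made. Almost no budget is then spent on gadgets.

Section~\ref{sec:def} gives the definitions and states the theorems. Section~\ref{sec:algo} contains the algorithms. Section~\ref{sec:support} introduces the supports on which most of the reductions rest. Section~\ref{sec:build} constructs them and proves the remaining theorems.

\section{The Meta-Problem and the Statement of the Bounds}\label{sec:def}

\subsection{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
Graphs are finite, simple and undirected, and $n$ is the order of the input graph. We write $[a]=\{1,\dots,a\}$, and logarithms are in base $2$. Hidden constants may depend on $r$ and $\eps$.

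The distance between $u$ and $v$ is $d(u,v)$, and $d_r=\min\{d,r+1\}$ is again a metric. The \emph{trace} of $v$ on a set $S$ is $N_r[v]\cap S$. For a set or tuple $T$ of vertices, put $\sigma_T(v)=(d_r(v,w))_{w\in T}$. We call $S$ \emph{$r$-separating} if $\sigma_S$ is injective. So an $r$-resolving set is an $r$-dominating, $r$-separating set. A set is \emph{resolving} if the untruncated distance vectors are pairwise distinct.

We use one external result. It is stated in~\cite{MT} for $M\ge3$ and is obvious for $M=2$.

\begin{theorem}[Mubayi and Terry~\cite{MT}]\label{thm:MT}
For fixed $M\ge2$, the number of metrics on $[t]$ whose non-zero distances lie in $[M]$ is $\lceil (M+1)/2\rceil^{\binom t2+o(t^2)}$.
\end{theorem}

For $M=r+1$ the base is $q_r$.

\subparagraph*{Hypotheses.}
The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90,SH26} says that, for every $\eps>0$, CNF formulas of length $\ell$ cannot be decided in $O(2^{\ell^{1-\eps}})$ time.

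We call \emph{wide-clause hypothesis} the following assumption: for every $\eps>0$, CNF formulas with $\nu$ variables and at most $2^{\nu^{1/3}}$ clauses, of arbitrary width, cannot be decided in $O(2^{(1-\eps)\nu})$ time. It follows from the same assumption about polynomially many clauses. The announcements mentioned above concern bounded width, and we know of no refutation of either hypothesis.

\subparagraph*{A partitioned form of \HS.}
For $p,q\ge2$, a \emph{$(p,q)$-instance} consists of pairwise disjoint \emph{groups} $X_1,\dots,X_p$ and a family $\A$ of $m$ non-empty subsets of $X=\bigcup_i X_i$. The group $X_i$ is a copy of $\Z_q^{[p]\setminus\{i\}}$, so each $x\in X_i$ has a coordinate $x_j\in\Z_q$ for every $j\ne i$. A \emph{solution} is a set $\{x^1,\dots,x^p\}$ with $x^i\in X_i$ that meets every member of $\A$.

\begin{lemma}\label{lem:source}
A CNF formula with $\nu$ variables and $m$ non-empty clauses is equivalent to a $(p,q)$-instance with $m$ sets and $p=\lceil\sqrt{\nu/\log q}\,\rceil+2$. A \HS{} instance with $a$ elements, $m$ non-empty sets and budget $h\ge1$ is equivalent to a $(p,2)$-instance with $m$ sets and $p=h+\lceil\log a\rceil+1$.
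\end{lemma}
\begin{proof}
Split the variables into $p$ parts of size at most $(p-1)\log q$, and map $X_i$ onto the assignments of the $i$th part. Each clause gives the set of elements whose assignment satisfies it. For \HS, map each of $X_1,\dots,X_h$ onto the universe and take the preimages of the sets.
\end{proof}

\subsection{The \DIS{} meta-problem}

The following notions are from~\cite{BIT}. A \emph{distance identifying function} $f$ specifies, for every graph, every vertex $w$ and every unordered pair $u\neq v$, whether $w$ \emph{distinguishes} $u$ and $v$. It must answer no when $d(u,w)=d(v,w)$. Name the pair so that $d(u,w)\le d(v,w)$.
\begin{itemize}
\item $f$ is \emph{$r$-local} if it answers yes when $d(u,w)\le r<d(v,w)$, and no when $r<d(u,w)$.
\item $f$ is \emph{$1$-layered} if it answers yes when $d(u,w)\le1$ and $d(u,w)<d(v,w)$.
\end{itemize}
The problem $(f,r)$-\textsc{DIS} asks for an $r$-dominating set of size at most $k$ in which every pair is distinguished by some vertex. The problem is \emph{$r$-local} if $r$ is finite and $f$ is $r$-local, and \emph{local} if this holds for some $r$. It is \emph{$1$-layered} if $f$ is, for any $r\le\infty$.

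The problems $r$-\IC, $r$-\LD{} and $r$-\MD{} are $r$-local, while \LD, $r$-\MD{} and \textsc{Metric Dimension} are $1$-layered. In algorithmic statements, $f$ is assumed computable in polynomial time. The definitions immediately give the following.

\begin{lemma}\label{lem:sandwich}
For an $r$-local problem, every $r$-identifying code is feasible, and every feasible set is $r$-resolving. For a $1$-local or $1$-layered problem, every $1$-identifying code is feasible, and every feasible set is resolving.
\end{lemma}

\subsection{Detailed Upper and Lower Bounds}

\begin{theorem}\label{thm:upper}
Fix $r\ge1$ and $\eps>0$. All $r$-separating sets of size at most $k$ can be listed in $q_r^{(1+\eps)k^2}n^{O(1)}$ time. Hence every $r$-local problem can be solved within this time, and so can \textsc{Metric Dimension} on graphs of diameter at most $r+1$.
\end{theorem}

\begin{theorem}\label{thm:bip}
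On bipartite graphs, \LD{} can be solved in $2^{k^2/4+O(k\log k)}n^{O(1)}$ time.
\end{theorem}

\begin{theorem}\label{thm:count}
Among the graphs whose optimum is $k$, the largest number of minimum solutions is $q_r^{(1+o(1))k^2}$ for $r$-\MD, and $2^{(1+o(1))k^2}$ for $r$-\IC{} and $r$-\LD. For every $r$-local problem it lies between these two quantities.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Pi$ and $c$ be as in one of the following cases:
\begin{enumerate}
\item[(a)] $\Pi$ is any local or $1$-layered problem, and $c=2$;
\item[(b)] $\Pi$ is any $r$-local problem with $r\ge2$, restricted to bipartite graphs, and $c=2$;
\item[(c)] $\Pi$ is any $1$-local or $1$-layered problem, restricted to bipartite graphs, and $c=2^{1/4}$;
\item[(d)] $\Pi$ is $r$-\MD, and $c=q_r$.
\end{enumerate}
If $\Pi$ can be solved in $c^{sk^2}n^{O(1)}$ time for some $s>0$, then CNF formulas with $\nu$ variables and $2^{o(\sqrt\nu)}$ clauses can be decided in $2^{(s+o(1))\nu}$ time. In particular, $s\ge1$ under the wide-clause hypothesis.
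\end{theorem}

The same reductions give coarser conclusions from other assumptions. The first item below recovers the bound of~\cite{BIT}. The second answers their question about $k^{O(k)}$ negatively for every local problem. For \LD, the second item can also be read off the reduction of~\cite{CFMT}.

\begin{corollary}\label{cor:coarse}
Let $\Pi$ be any local or $1$-layered problem, restricted to bipartite graphs.
\begin{enumerate}
\item $\Pi$ has no $2^{O(k)}n^{O(1)}$ algorithm unless $\mathsf{W[2]}=\mathsf{FPT}$.
\item Under SH, $\Pi$ has no $2^{O(k^{2-\eps})}n^{O(1)}$ algorithm for any $\eps>0$.
\item If $\Pi$ has a $2^{o(k^2)}n^{O(1)}$ algorithm, then every local problem has one on all graphs.
\end{enumerate}
\end{corollary}

\section{The Algorithms for \DIS}\label{sec:algo}

\subsection{A Distribution that Favours Every Solution}

Let $H$ denote Shannon entropy. Let $\mu$ be a probability distribution on the vertex set $V$, let $x$ be drawn from $\mu$, and let $T$ be a tuple of vertices. The information that a vertex $w$ adds to $T$ is
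\[
\varphi_{\mu,T}(w)=H\bigl(d_r(x,w)\mid\sigma_T(x)\bigr)\in[0,\log(r+2)].
\]

\begin{lemma}\label{lem:pivot}
For every $\eps>0$ there is an integer $t=t(r,\eps)$ such that, for every graph and every $\mu$, some tuple $T$ of at most $t$ vertices satisfies $\E_{w\sim\mu}\,\varphi_{\mu,T}(w)\le\log q_r+\eps$.
\end{lemma}
\begin{proof}
Draw $w_1,\dots,w_t$ independently from $\mu$, and let $D_{ij}=d_r(w_i,w_j)$. The matrix $D$ is determined by a partition of $[t]$, which records the equal samples, and a metric on the classes. There are at most $t^t$ partitions. By Theorem~\ref{thm:MT}, we may therefore choose $t\ge2$, depending only on $r$ and $\eps$, so that $H(D)\le\binom t2(\log q_r+\eps)$.

Reveal the entries $D_{ij}$ with $i<j$ in order of increasing $j$, and then of increasing $i$. By the chain rule, some $D_{ij}$ has entropy at most $\log q_r+\eps$ given the earlier entries. These entries are functions of $w_1,\dots,w_{j-1}$ and $D_{1j},\dots,D_{i-1,j}$. Hence
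\[
\log q_r+\eps\ \ge\ H(D_{ij}\mid w_1,\dots,w_{j-1},D_{1j},\dots,D_{i-1,j})\ =\ \E\,\varphi_{\mu,(w_1,\dots,w_{i-1})}(w_i),
\]
where $w_j$ plays the role of $x$. Since $w_i$ is independent of $w_1,\dots,w_{i-1}$, some value of the latter tuple is a suitable $T$.
\end{proof}

For $\theta\colon V\to\mathbb R$, put $W_\theta=\sum_{v}2^{k\theta(v)}$ and $\mu_\theta(v)=2^{k\theta(v)}/W_\theta$.

\begin{proposition}\label{prop:mu}
Fix a rational $\eps\in(0,1]$. Given a graph with $n\le(r+2)^k$, one can compute in $2^{O(k)}$ time a function $\theta$, with rational values of $k^{O(1)}$ bits, such that every $r$-separating set $S$ of size $k$ satisfies
\[
\prod_{s\in S}\mu_\theta(s)\ \ge\ 2^{-(\log q_r+5\eps)k^2-O(k)}.
\]
\end{proposition}
\begin{proof}
Let $\kappa=r+3$ and $\eta=\eps/\kappa^2$, and take $t$ from Lemma~\ref{lem:pivot}. Start with $\theta=0$, and repeat the following step $k^2$ times, writing $\mu=\mu_\theta$. Find a tuple $T$ of at most $t$ vertices and a function $\varphi$, whose values are multiples of $\eps$, such that
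\[
\varphi_{\mu,T}\le\varphi\le\varphi_{\mu,T}+2\eps
\qquad\text{and}\qquad \E_\mu\varphi\le\log q_r+4\eps .
\]
Then replace $\theta$ by $\theta'=\theta+\frac\eta k(\varphi-\theta)$.

By Lemma~\ref{lem:pivot}, we find $T$ and $\varphi$ by trying all $2^{O(k)}$ tuples and evaluating entropies and expectations within $\eps/2$. The values of $\varphi$, and hence those of $\theta$, lie in $[0,\kappa]$.

Fix an $r$-separating set $S$ of size $k$, and consider
\[
\Lambda=\frac1k\sum_{s\in S}\log\frac1{\mu(s)}=\log W_\theta-\sum_{s\in S}\theta(s).
\]
Let $\Lambda'$ be its value after one step, and put $\psi=\varphi-\theta$. Since $|\eta\psi|\le1$ and $e^y\le1+y+y^2$ for $|y|\le1$,
\begin{equation}\label{eq:W}
\log W_{\theta'}-\log W_\theta=\log\E_\mu2^{\eta\psi}\le\eta\,\E_\mu\psi+\eta^2\kappa^2=\eta\,(\E_\mu\psi+\eps).
\end{equation}
The vector $\sigma_S(x)$ determines $x$. So subadditivity of entropy gives
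\[
\sum_{s\in S}\varphi(s)\ge H(x\mid\sigma_T(x))\ge H(\mu)-t\kappa=\log W_\theta-k\,\E_\mu\theta-t\kappa ,
\]
that is, $\sum_{s\in S}\psi(s)\ge\Lambda-k\,\E_\mu\theta-t\kappa$. Together with \eqref{eq:W}, this yields
\[
\Lambda'-\Lambda\le\eta\,(\E_\mu\varphi-\E_\mu\theta+\eps)-\frac\eta k\,(\Lambda-k\,\E_\mu\theta-t\kappa)\le\frac\eta k\,(\Lambda^*-\Lambda),
\]
where $\Lambda^*=k(\log q_r+5\eps)+t\kappa$. Thus $\Lambda'-\Lambda^*\le(1-\eta/k)(\Lambda-\Lambda^*)$.

Initially $\Lambda=\log n\le k\kappa$. After $k^2$ steps, $\Lambda\le\Lambda^*+k\kappa e^{-\eta k}=k(\log q_r+5\eps)+O(1)$. The product in the statement equals $2^{-k\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to treat each size separately. If $n>(r+2)^k$, there is no $r$-separating set of size $k$. Otherwise compute $\theta$ by Proposition~\ref{prop:mu}. Estimating $\log W_\theta$ within $1$, we obtain a rational threshold $\tau$ with two properties:
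\begin{itemize}
\item every $r$-separating set of size $k$ has $\sum_s\theta(s)\ge\tau$;
\item every tuple $(s_1,\dots,s_k)\in V^k$ with $\sum_i\theta(s_i)\ge\tau$ has $\prod_i\mu_\theta(s_i)\ge2^{-(\log q_r+5\eps)k^2-O(k)}$.
\end{itemize}
These products sum to $1$ over $V^k$, so at most $2^{(\log q_r+5\eps)k^2+O(k)}$ tuples reach the threshold. Backtracking lists them with polynomial delay: a prefix extends to such a tuple if and only if it does so by repeating a vertex that maximizes $\theta$. We test each tuple, and rescale $\eps$.

The consequence for local problems follows from Lemma~\ref{lem:sandwich}. In a graph of diameter at most $r+1$, we have $d_r=d$.
\end{proof}

\subsection{Meeting in the Middle on Bipartite Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $V_1,V_2$ be the two sides. Say that $T_2\subseteq V_2$ \emph{repairs} $S_1\subseteq V_1$ if the vertices of $V_2\setminus T_2$ have distinct non-empty traces on $S_1$, and symmetrically. Then $S_1\cup S_2$ is locating dominating if and only if $S_1$ and $S_2$ repair each other.

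Try all sizes $|S_1|=k_1$ and $|S_2|=k_2$ with $k_1+k_2\le k$. We may assume $|V_1|\le2^{k_2}+k_1$ and $|V_2|\le2^{k_1}+k_2$. So each $S_i$ has at most $2^{k_1k_2}(k+1)^k$ possible values.

Partition $V_2$ by traces on $S_1$. An inclusion-minimal set repairing $S_1$ consists of the class with empty trace and of all but one vertex of every other class. A class of size $a$ contributes $a-1$ vertices and $a\le2^{a-1}$ choices. Hence at most $2^k$ minimal repairing sets have size at most $k$.

List all pairs $(T_1,T_2)$ with $|T_2|\le k_2$ such that, for some $S_1\supseteq T_1$ of size $k_1$, the set $T_2$ is a minimal set repairing $S_1$. Make a second list with the sides exchanged. A superset of a repairing set is repairing, so a solution with the given sizes exists if and only if the two lists share a pair. Each list has length $2^{k_1k_2+O(k\log k)}$, and $k_1k_2\le k^2/4$. Sorting them concludes.
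\end{proof}

\section{The Supports of the Reductions}\label{sec:support}

All the lower bounds come from the next statement.

\begin{proposition}\label{prop:red}
In each row of the table below, a $(p,q)$-instance with $m$ sets can be transformed in $(q^p(m+1))^{O(1)}$ time into a graph $G$ containing $X$ and an integer $k$, so that:
\begin{itemize}
\item every solution of the instance is the intersection with $X$ of a strong set of size $k$;
\item every weak set has at least $k$ vertices, and if one has exactly $k$, the instance has a solution.
\end{itemize}
\begin{center}
\begin{tabular}{c|c|c|c|l|l}
 & $q$ & $G$ & $k$ & strong set & weak set\\ \hline
(i) & $2$ & general & $p+O(\log(p+m))$ & $1$-identifying code & resolving\\
(ii) & $2$ & bipartite & $2p+O(\log(p+m))$ & $1$-identifying code & resolving\\
(iii), $r\ge2$ & $2$ & bipartite & $p+O(\log(p+m))$ & $r$-identifying code & $r$-resolving\\
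(iv), $r\ge3$ & $q_r$ & general & $p+O(\log(p+m))$ & $r$-resolving & $r$-resolving
\end{tabular}
\end{center}
\end{proposition}

Rows (i) and (ii) are proved directly in Section~\ref{sec:one}. Rows (iii) and (iv) share a construction that identifies a polynomial number of vertex sets at logarithmic cost.

\begin{definition}[$r$-support]
Let $r\ge2$. An \emph{$r$-support} of a $(p,q)$-instance is a graph $F$ containing $X$, together with the following data.
\begin{itemize}
\item Pairwise disjoint non-empty vertex sets, called \emph{blocks}. Each block has a \emph{handle}: a vertex lying in no block, whose neighbourhood is exactly the block. A vertex that is neither a handle nor in a block is \emph{free}.
\item For each $A\in\A$, a block $\{c_A,\bar c_A\}$ in which $\bar c_A$ is adjacent only to the handle.
\item Free vertices $g_1,\dots,g_{p'}$ with $p'\ge p$, called \emph{anchors}.
\end{itemize}
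We require that:
\begin{itemize}
\item[$(s_1)$] distinct anchors are at distance more than $2r$;
\item[$(s_2)$] every path from $g_i$ to $c_A$ has length at least $2r$, and if its length is $2r$, then $i\le p$ and its midpoint lies in $X_i\cap A$.
\end{itemize}
\end{definition}

\begin{lemma}[Labelling Lemma]\label{lem:label}
Given an $r$-support $F$ with $N\ge2$ blocks, one can build in polynomial time a supergraph $G$ of $F$ and a set $Z$ of $O(\log N)$ new vertices such that:
\begin{enumerate}
\item[(a)] $G$ is bipartite if $F$ is, and $d_r$ is unchanged between the vertices of $F$ other than handles;
\item[(b)] the vertices of $G$ with empty trace on $Z$ are the free vertices of $F$, and two other vertices have the same trace on $Z$ only if they lie in the same block;
\item[(c)] every $r$-resolving set of $G$ has at least $p'+|Z|$ vertices, and if one has exactly this size, the instance has a solution.
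\end{enumerate}
\end{lemma}
\begin{proof}
Take a set $Y$ of size $O(\log N)$, and give the blocks $B$ distinct labels $\lambda(B)\subseteq Y$ of size at least $2$. Let $K$ be the bipartite graph on $Y\cup\{u_B\}_B$ in which $u_B$ has neighbourhood $\lambda(B)$. Form the Cartesian product of $K$ with the cycle on $\Z_{2r+2}$. We call the copies of $K$ \emph{layers}, and set $Z=Y\times\Z_{2r+2}$.

Attach to each vertex of $Z$ a pendant path of length $r$. This path, including its vertex of $Z$, is a \emph{tooth}. Join the handle of each block $B$ to $(u_B,l_B)$ by a path of length $r-2$; when $r=2$, the two vertices are identified. Here $l_B\in\{0,1\}$, and when $F$ is bipartite we choose it so that $G$ is bipartite.

Two distinct vertices $u_B$ are not adjacent in $K$. Therefore:
\begin{itemize}
\item[$(*)$] a path between two non-handle vertices of $F$ that is not a path of $F$ contains a subpath of length at least $2r$ between two blocks.
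\end{itemize}
This proves (a).

For (b), note that the vertices in blocks are at distance exactly $r$ from $Z$, so the free vertices are further away. Every other vertex $v$ hangs, at some depth $j\ge0$, from a vertex $(h,l)$ of the product; the vertices of $B$ hang from $(u_B,l_B)$ at depth $r-1$. Its distance $\delta\le r$ to $Z$ is $j$ if $h\in Y$, and $j+1$ otherwise.

A path of length at most $r$ from $v$ to $Z$ has no internal vertex in a block. So $N_r[v]\cap Z$ meets exactly the layers $l-(r-\delta),\dots,l+(r-\delta)$. They form a proper arc of the cycle, which determines $l$ and $\delta$. In an end layer of this arc, the trace is $\{h\}$ if $h\in Y$, and $\lambda(B)$ if $h=u_B$. This determines $h$, and then $j$. Finally, $(h,l,j)$ determines $v$ or its block.

For (c), observe that the $r$-ball around the tip of a tooth is that tooth. The teeth and the $r$-balls of the anchors are pairwise disjoint, by $(s_1)$ and $(*)$, since anchors are free. An $r$-resolving set $S$ meets each of them, which gives the bound on its size. Suppose equality holds. Then $S$ has exactly one vertex in each of these sets, and no other vertex.

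Let $A\in\A$, and let $s\in S$ satisfy $d_r(s,c_A)\ne d_r(s,\bar c_A)$. A path of length at most $r$ from a tooth to $c_A$ or $\bar c_A$ arrives through their common handle, so $s$ is not in a tooth. Hence $s\in N_r[g_i]$ for some $i$. By $(*)$, a path of length at most $2r$ from $g_i$ to $c_A$ or $\bar c_A$ lies in $F$. By $(s_2)$ we get $d(g_i,\bar c_A)>2r$, so $s\in N_r[c_A]$. Then $s$ is the midpoint of a path of length $2r$ from $g_i$ to $c_A$, and $s\in X_i\cap A$.

Let $x^i$ be the vertex of $S\cap N_r[g_i]$ if it lies in $X_i$, and any vertex of $X_i$ otherwise. The vertices $x^1,\dots,x^p$ form a solution.
\end{proof}

\section{On Building the Reductions}\label{sec:build}

\subsection{Radius One}\label{sec:one}

\begin{proof}[Proof of Proposition~\ref{prop:red}(i) and (ii)]
For (i), join $x\in X_i$ and $y\in X_j$, with $i\ne j$, whenever $x_j=y_i$. Two distinct vertices of $X_i$ differ in some coordinate $j$. Then \emph{every} vertex of $X_j$ is adjacent to exactly one of them.

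For (ii), keep $X$ independent and add $p$ groups $\{y^1\},\dots,\{y^p\}$, where $y^j$ is adjacent to the vertices $x\in X\setminus X_j$ with $x_j=1$. Let $p'$ be the number of groups, so that $p'=p$ in (i) and $p'=2p$ in (ii). In both cases, any choice of one vertex per group gives distinct traces to the vertices of each group.

For each member $A$ of $\A$, and separately for each group $A$, add two vertices $c_A,\bar c_A$ and join $c_A$ to all of $A$. Call \emph{classes} the groups and the pairs $\{c_A,\bar c_A\}$. In (ii), we place each class within one side of the bipartition.

Add a cycle $z_1\dots z_{2b}$, where $5\le b=O(\log(p+m))$, and double each $z_i$ into two non-adjacent twins $z_i,\bar z_i$. Give the classes distinct labels. A label is a set of between $4$ and $b-1$ indices of the same parity, and in (ii) this parity is dictated by the side of the class. Join every vertex of a class to $z_i$ and $\bar z_i$ for all $i$ in its label. Finally, in (i) add a vertex adjacent to all others. In (ii) add one vertex to each side, adjacent to the whole opposite side. Put $k=p'+2b$.

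Let $Z=\{z_1,\dots,z_{2b}\}$. The trace on $Z$ has size $2$ for $\bar z_i$, size $3$ for $z_i$, size between $4$ and $b-1$ in the classes, and size at least $b$ for the last one or two vertices. Two vertices have the same trace only if they lie in the same class. A solution of the instance, together with the $y^j$ in (ii), separates the vertices within each class. Adding $Z$ gives a $1$-identifying code of size $k$.

Conversely, in (i) all distances are at most $2$. In (ii), distinct vertices are at distance $2$ if they are on the same side, and at distance $1$ or $3$ otherwise. Hence a resolving set meets every pair $\{z_i,\bar z_i\}$ and every set $A\cup\{c_A,\bar c_A\}$. The twin pairs and the sets coming from groups are $k$ pairwise disjoint sets. So a resolving set has at least $k$ vertices. If it has exactly $k$, it has at most one vertex in each group and avoids $c_A,\bar c_A$ for all $A\in\A$. It therefore meets every $A\in\A$, and its intersection with $X$ extends to a solution.
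\end{proof}

\subsection{A Support for Every Local Problem}

\begin{proof}[Proof of Proposition~\ref{prop:red}(iii)]
A \emph{link} of length $\ell\ge2$ between two non-empty sets is a new path on $\ell-1$ vertices. Its first vertex is adjacent to all of the first set, and its last vertex to all of the second. Let $\rho$ be the even number in $\{r-1,r\}$. Starting from the independent set $X$ and new vertices $g_i$ and $c_A$, add:
\begin{itemize}
\item a link of length $\rho$ between $\{x\in X_i:x_j=s\}$ and $\{y\in X_j:y_i=s\}$, for $i<j$ and $s\in\Z_2$;
\item a link of length $r$ between $X_i$ and $\{g_i\}$, for each $i$;
\item a link of length $r$ between $A\cap X_i$ and $\{c_A\}$, whenever $A\cap X_i\neq\emptyset$.
\end{itemize}
The blocks are the groups, the pairs $\{c_A,\bar c_A\}$, and each vertex of a link on its own. Add the vertices $\bar c_A$ and the handles. The resulting graph $F$ is bipartite, with $X$ on one side. Its free vertices are the anchors $g_1,\dots,g_p$.

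A path from $g_i$ to another anchor or to $c_A$ starts with a whole link of length $r$ and ends with another one. This gives $(s_1)$ and $(s_2)$.

We claim that $x\in X_i$ and $y\in X_j$, with $i\ne j$, satisfy $d(x,y)\le r$ if and only if $x_j=y_i$. A link gives one direction. For the other, cut a path from $x$ to $y$ at its vertices in $X$. Each piece has length at least $2$. A piece between different groups is a link of length $\rho$, or passes through some $c_A$ and has length $2r$. Since $\rho+2>r$, a path of length at most $r$ is a single link, and the claim follows.

Apply Lemma~\ref{lem:label} and put $k=p+|Z|$. There are $O(p^2+pm)$ blocks, so $k$ is as required. It remains to check that a solution $\{x^1,\dots,x^p\}$, together with $Z$, is an $r$-identifying code. By Lemma~\ref{lem:label}(b), only the blocks and the anchors need attention.
\begin{itemize}
\item Two vertices of $X_i$ that differ in coordinate $j$ are separated by $x^j$, by the claim.
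\item If $x^i\in A$, then $x^i$ is at distance $r$ from $c_A$ and at distance more than $r$ from $\bar c_A$.
\item The trace of $g_i$ is $\{x^i\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{A Support for the Truncated Metric Dimension}

Let $r\ge3$, $q=q_r$ and $R=(q-1)/2$. Then $R$ is an integer or a half-integer, $R\ge1$, and $3R\le 4R-1\le r$.

We want the distance between $x\in X_i$ and $y\in X_j$ to be $2R+L_0(x_j,y_i)$, where $L_0$ is a Latin square. The difficulty is that the paths realizing these distances contain exponentially many vertices, which must be identified too. We therefore need a Latin square that can be contracted step by step while remaining injective.

\begin{lemma}[Contraction Lemma]\label{lem:latin}
There are sets $Q_0=\Z_q,Q_1,Q_2,\dots$, with $|Q_e|=1$ for $e\ge R$, maps $\pi_e\colon Q_e\to Q_{e+1}$, and functions $L_e\colon Q_e\times\Z_q\to\Z$, such that $L_0$ is symmetric and, for all $s,t,t'$:
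\begin{itemize}
\item[$(l_1)$] if $e<R$, then $L_e(\cdot,t)$ is a bijection from $Q_e$ onto $\{e,\dots,2R-e\}$;
\item[$(l_2)$] $|L_e(s,t)-L_{e+1}(\pi_e(s),t)|\le1$;
\item[$(l_3)$] $|L_e(s,t)-L_e(s,t')|\le\max_{u\in\Z_q}|L_0(t,u)-L_0(t',u)|$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\ge2$, define $\zeta_a\colon\Z\to\{0,\dots,a-1\}$ by $\zeta_a(u)=u$ for $0\le u<a$ and $\zeta_a(u+a)=a-1-\zeta_a(u)$. This function is $1$-Lipschitz. We have $\zeta_a(u)=\zeta_a(u')$ if and only if $u'\equiv u$ or $u'\equiv-1-u$ modulo $2a$. So, for each integer $c$, the map $s\mapsto\zeta_a(2s+c)$ is a bijection from $\Z_a$ onto $\{0,\dots,a-1\}$.

Let $a\ge4$. Put $\pi(s)=s$ for $0\le s<\lfloor a/2\rfloor$, and $\pi(s)=s-1$ for $\lfloor a/2\rfloor\le s<a$. Define $\gamma_a\colon\Z\to\Z$ by $\gamma_a(c)=\min\{c,0\}$ for $2-a\le c\le1$ and $\gamma_a(c+a)=\gamma_a(c)+a-2$. It is $1$-Lipschitz. Call a pair $(u,u')$ \emph{good} if $\zeta_a(u)-\zeta_{a-2}(u')\in\{0,1,2\}$. We claim that
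\begin{equation}\label{eq:good}
\bigl(2s+c,\ 2\pi(s)+\gamma_a(c)\bigr)\text{ is good for all }c\in\Z\text{ and }0\le s<a.
\end{equation}

Adding $(a,a-2)$ to a pair turns the difference $\Delta$ into $2-\Delta$, so it preserves goodness in both directions. We may thus assume $2-a\le c\le1$. There are two families of good pairs.
\begin{itemize}
\item The pair $(u,u)$ is good for $1-a\le u\le a-2$. The difference is $1$ at both ends of this range, and $0$ in between.
\item The pair $(u,u-1)$ is good for $0\le u\le a-1$. The difference is $0$ at $u=0$, is $2$ at $u=a-1$, and is $1$ in between.
\end{itemize}
Take the pair in \eqref{eq:good}, and subtract $(a,a-2)$ from it if $s\ge\lfloor a/2\rfloor$. The result lies in the first family when $c\le0$, and in the second when $c=1$. This proves \eqref{eq:good}.

For $e<R$, let $a_e=q-2e\ge2$ and $Q_e=\Z_{a_e}$, and set
\[
L_e(s,t)=e+\zeta_{a_e}(2s+c_e(t)),\qquad c_0(t)=2t,\qquad c_{e+1}=\gamma_{a_e}\circ c_e\ \text{ if }e+1<R.
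\]
By induction, $c_e$ is $2$-Lipschitz on $\Z$ and $c_e(t+q)=c_e(t)+2a_e$. Hence $L_e$ is well defined for $t\in\Z_q$. When $e+1<R$, let $\pi_e$ be the map $\pi$ for $a=a_e$, reduced modulo $a_e-2$. For $e\ge R$, let $Q_e$ be a single point and $L_e=\lceil R\rceil$.

The symmetry of $L_0$ and $(l_1)$ are clear. Property $(l_2)$ is \eqref{eq:good} when $e+1<R$, and it is trivial when $e\ge R$. For $e=\lceil R\rceil-1$, the values of $L_e$ lie between $\lceil R\rceil-1$ and $\lfloor R\rfloor+1$, so $(l_2)$ holds as well.

For $(l_3)$, we may assume $t'=t+\delta$ with $0\le\delta\le q/2$. The left side is at most $\min\{2\delta,q-1\}$. Taking $u=-t$ on the right gives $\zeta_q(2\delta)=\min\{2\delta,q-1\}$.
\end{proof}

\subparagraph*{The construction.}
We first allow edges of length $1/2$. The graph consists of \emph{terminals} and of $p$ \emph{parts}. The terminals are the \emph{hubs} $h_{i,j,t}$, for $i\ne j$ and $t\in\Z_q$, and the \emph{remote} terminals. The latter are $g_1,\dots,g_p$, the vertices $c_A$, and the label terminals introduced below.

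Part $i$ is a rooted tree of \emph{cells}. A cell of \emph{level} $e$ is a set of vertices $v$ carrying pairwise distinct vectors $(v_j)_{j\ne i}$ with entries in $Q_e$. The root is $X_i$, of level $0$. A cell is \emph{large} if its level is less than $R$. Every other cell is a single vertex.

Let $P_0$ be a non-empty subset of a cell of level $e$, let $\tau$ be a terminal, and let $\ell\ge1$ be an integer or a half-integer. A \emph{cone} of length $\ell$ from the \emph{source} $P_0$ to $\tau$ consists of new cells $P_1,\dots,P_b$, where $b=\lceil\ell\rceil-1$, built as follows.
\begin{itemize}
\item The cell $P_u$ has level $e+u$ and is a child of the cell containing $P_{u-1}$.
\item It has one vertex for each vector obtained from a vector of $P_{u-1}$ by applying $\pi_{e+u-1}$ to all coordinates. Each vertex of $P_{u-1}$ is adjacent to its image.
\item Each vertex of $P_b$ is joined to $\tau$ by a \emph{final edge} of length $\ell-b$.
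\end{itemize}

We process the levels $e=0,\dots,\lceil R\rceil-1$ in this order. When we reach level $e$, all its cells exist. We give them distinct labels, each a subset of size at least $2$ of a new set $Y_e$ of \emph{label terminals}. The size of $Y_e$ is logarithmic in the number of these cells. For each cell $P$ of level $e$, in part $i$, we then add the following cones, omitting those with an empty source:
\begin{enumerate}
\item a cone of length $R+L_e(s,t)$ from $\{v\in P:v_j=s\}$ to $h_{j,i,t}$, for all $j\ne i$, $s\in Q_e$ and $t\in\Z_q$;
\item a cone of length $r$ from $P$ to each terminal in its label;
\item if $P=X_i$, a cone of length $R$ from $\{x\in X_i:x_j=s\}$ to $h_{i,j,s}$, for all $j\ne i$ and $s\in\Z_q$;
\item if $P=X_i$, cones of length $r$ from $X_i$ to $g_i$, and from $A\cap X_i$ to $c_A$ for all $A\in\A$.
\end{enumerate}
A cone with a source of level $e$ has length between $R+e$ and $r$. Each cell is the origin of $O(p+m+|Y_e|)$ cones, and boundedly many levels are processed. Hence there are $(p+m)^{O(1)}$ cells, each with at most $q^{p-1}$ vertices, and $Y=\bigcup_eY_e$ has size $O(\log(p+m))$.

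Attach a pendant path of length $r$ to each vertex of $Y$. The anchors are $g_1,\dots,g_p$ and the tips of these paths. If $R$ is not an integer, the edges of length $1/2$ are exactly those at the hubs. In that case we delete each hub and turn its neighbourhood into a clique. This preserves the distances between all other vertices, so we continue to compute them in the graph with hubs.

The blocks are the cells that are not large, the pairs $\{c_A,\bar c_A\}$, and, if $R$ is an integer, each hub on its own. Adding the vertices $\bar c_A$ and the handles only creates pendant paths. Call the result $F$.

\subparagraph*{Distances in $F$.}
A path is \emph{inner} if none of its internal vertices is a terminal. We use three observations.

First, levels change by one along each edge of a part. Consider an inner path from a vertex of level $e$ that ends with a final edge of a cone of length $\ell'$ and source level $e'$. Its length is at least
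\begin{equation}\label{eq:level}
e'+\ell'-e\ \ge\ R-e .
\end{equation}

Second, let $\C$ be a cone, and let $v$ be a vertex whose cell is neither a cell of $\C$ nor a descendant of one. Since the cells form a tree, an inner path from $v$ that ends with a final edge of $\C$ must \emph{cross} $\C$. By this we mean that it visits the source of $\C$, and afterwards has length at least the length of $\C$. This applies whenever the level of $v$ is at most that of the source.

Third, for a vertex $v$ of level $e$, write $L(v_j,u)$ for $L_e(v_j,u)$. By $(l_2)$, for fixed $j$ and $u$, this quantity changes by at most $1$ along each edge of a part.

\begin{claim}\label{cl:term}
Distinct terminals are at distance at least $2R$, and more than $r$ if one of them is remote.
\end{claim}
\begin{proof}
It suffices to consider an inner path between distinct terminals. Its end edges are final edges of distinct cones $\C$ and $\C'$, with lengths $\ell,\ell'$ and source levels $e\ge e'$. The cell where the path meets its final edge of $\C'$, and each ancestor of that cell, is a cell of $\C'$ or has level at most $e'$. None of them is a cell of $\C$, so the path crosses $\C$. By \eqref{eq:level}, its length is at least $\ell+\ell'-e$.

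This is at least $2R$, because $\ell\ge R+e$ and $\ell'\ge R$. It is at least $r+R$ if $\ell'=r$, and at least $r+R-e>r$ if $\ell=r$.
\end{proof}

\begin{claim}\label{cl:label}
Let $v$ lie in a large cell $P$ of level $e$. The trace of $v$ on $Y_e$ is the label of $P$, and its trace on $Y_{e'}$ is empty for $e'>e$.
\end{claim}
\begin{proof}
The label of $P$ lies in $N_r[v]$ by construction. Take a path of length at most $r$ from $v$ to $Y_{e'}$, where $e'\ge e$. It is inner by Claim~\ref{cl:term}. It therefore crosses a cone of length $r$ whose source is a cell of level $e'$. So $v$ lies in this source, which must be $P$.
\end{proof}

\begin{claim}\label{cl:dist}
Let $v$ lie in a large cell $P$ of level $e$ in part $i$. Suppose that coordinate $j$ is not constant on $P$. Then $d(v,y)=2R+L_e(v_j,y_i)$ for every $y\in X_j$.
\end{claim}
\begin{proof}
Rules 1 and 3 provide a path of this length through $h_{j,i,y_i}$. By $(l_1)$, this length is at most $4R-e$.

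Now take any path from $v$ to $y$. It contains a terminal. If it contains two, its length is at least $(R-e)+2R+R$, by \eqref{eq:level} and Claim~\ref{cl:term}. If its only terminal is remote, it crosses a cone of length $r$ in part $j$, so its length is at least $r+1\ge4R$.

Otherwise its only terminal is a hub attached to both parts, that is, some $h_{j,i,t}$ or $h_{i,j,s}$. A cone of part $i$ that ends at such a hub has a source on which coordinate $j$ is constant. This coordinate is then constant on all cells of the cone and on their descendants. So $P$ is not one of them, and the path crosses a whole cone on each side of the hub.

Suppose the hub is $h_{j,i,t}$. The path goes from $v$ to a vertex $v'$ of a source, and then needs length $R+L(v'_j,t)$ to reach the hub. By the third observation, its length from $v$ to the hub is at least $R+L_e(v_j,t)$. It next needs length $R$ to reach some $y'\in X_j$ with $y'_i=t$. By the third observation and $(l_3)$, its length from $y'$ to $y$ is at least
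\[
\max_u|L_0(t,u)-L_0(y_i,u)|\ \ge\ L_e(v_j,y_i)-L_e(v_j,t).
\]
The sum is at least $2R+L_e(v_j,y_i)$.

Suppose the hub is $h_{i,j,s}$. The path first reaches some $x\in X_i$ with $x_j=s$, which takes length at least $L_e(v_j,y_i)-L_0(s,y_i)$. It then needs length $R$ to reach the hub. As in the previous case, its length between $y$ and the hub is at least $R+L_0(y_i,s)$. Since $L_0$ is symmetric, the sum is again at least $2R+L_e(v_j,y_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}(iv)]
We first check that $F$ is an $r$-support. By Claim~\ref{cl:term}, the tip of a path attached to $Y$ is at distance more than $2r$ from every other anchor and from every $c_A$. For the same reason, a path from $g_i$ to $g_j$ or to $c_A$ has length more than $2r$ unless it is inner. An inner path from $g_i$ stays in part $i$, so it cannot reach $g_j$. If it reaches $c_A$, it crosses two cones of length $r$, with sources $X_i$ and $A\cap X_i$. This gives $(s_1)$ and $(s_2)$.

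Apply Lemma~\ref{lem:label}, and put $k=p+|Y|+|Z|=p+O(\log(p+m))$. Given a solution, we show that $S=\{x^1,\dots,x^p\}\cup Y\cup Z$ is $r$-resolving. The pair $c_A,\bar c_A$ is separated by any $x^i\in A$, and the other blocks are single vertices. By Lemma~\ref{lem:label}(b), it remains to dominate and separate the free vertices. They are of three kinds.
\begin{itemize}
\item The anchor $g_i$ has trace $\{x^i\}$ on $S$, by Claim~\ref{cl:term}.
\item A vertex of the path attached to $z\in Y$, including $z$ itself, has trace $\{z\}$ on $Y$, by Claim~\ref{cl:term}. It is determined by $z$ and its distance to $z$.
\item A vertex of a large cell has at least two vertices in its trace on $Y$, and this trace determines the cell, by Claim~\ref{cl:label}. Two vertices of the same cell differ in some coordinate $j$. By Claim~\ref{cl:dist} and $(l_1)$, their distances to $x^j$ are distinct and at most $4R\le r+1$. So their truncated distances are distinct.
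\end{itemize}
The size of the trace on $Y$ separates the three kinds from one another.
\end{proof}

\subsection{Proofs of the Lower Bounds}

By Lemma~\ref{lem:sandwich}, rows (i) and (ii) of Proposition~\ref{prop:red} are reductions to every $1$-local and every $1$-layered problem. Row (iii) is a reduction to every $r$-local problem with $r\ge2$, and row (iv) is one to $r$-\MD. Note that $q_1=q_2=2$, so rows (i) and (iii) cover $r$-\MD{} for $r\le2$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Theorem~\ref{thm:upper} gives the upper bound for all $r$-local problems. For $r$-\IC{} and $r$-\LD, a solution of size $k$ forces $n\le2^k+k$, which gives the base $2$.

For the lower bounds, apply row (i), (iii) or (iv) with $\A=\emptyset$. The instance has $q^{p(p-1)}$ solutions. They extend to distinct minimum solutions, of size $p+O(\log p)$, in $G$. Given $k$, choose $p=k-O(\log k)$ so that this size is at most $k$. Adding isolated vertices makes the optimum exactly $k$.
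\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:source} and the appropriate row of Proposition~\ref{prop:red}. We have $p=(1+o(1))\sqrt{\nu/\log q}$ and $\log m=o(p)$. So the reduction takes $2^{O(\sqrt\nu)}$ time, and $n=2^{O(\sqrt\nu)}$. In cases (a), (b) and (d), we have $c=q$ and $k=(1+o(1))p$. In case (c), we have $q=2$ and $k=(2+o(1))p$. In every case, $c^{sk^2}n^{O(1)}=2^{(s+o(1))\nu}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coarse}]
Use Lemma~\ref{lem:source} with row (ii) or (iii). A \HS{} instance with $a$ elements, $m$ sets and budget $h$ gives $k=O(h+\log(a+m))$ and $n=2^{O(k)}$. Since \HS{} is $\mathsf{W[2]}$-hard, the first item follows.

A formula of length $\ell$ gives $k=O(\sqrt\ell)$ and $n=2^{O(\sqrt\ell)}$, which proves the second item.

For the third, an instance of an $r$-local problem with budget $h$ can be rejected if it has more than $(r+2)^h$ vertices. Otherwise it is a \HS{} instance with one set per vertex and one per pair of vertices, so $a+m=2^{O(h)}$. We reject if one of these sets is empty. In the remaining case the reduction gives $k=O(h)$ and $n=2^{O(h)}$.
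\end{proof}

\section{Conclusion}

We have determined the base of the exponential in $k^2$ for $r$-\IC, $r$-\LD{} and $r$-\MD, at every radius. For counting minimum solutions in the extremal sense, and for listing them, the answer is unconditional. For the decision problems, the matching lower bounds rest on the wide-clause hypothesis. Should that hypothesis fail, Theorem~\ref{thm:lower} would still transfer whatever exponent satisfiability turns out to have.

Two constants remain open on bipartite graphs. The base of \IC{} lies between $2^{1/4}$ and $2^{1/2}$, and that of $r$-\MD{} lies between $2$ and $q_r$ when $r\ge3$. We have not improved the results of~\cite{BIT} on planar and apex graphs. In particular, we do not know whether every $1$-layered problem is $\mathsf{NP}$-hard on planar graphs.

\end{document}
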